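\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\renewcommand{\labelenumi}{\alph{enumi})}

\begin{document}
\title{On tame contours in ray categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the structure theorem for non-deep contours from finite to tame representation type. One of the two paths of a tame contour has length two, and the contours with more than four arrows form two infinite families and four exceptions. All of them occur. Tameness is needed only for subcategories with at most six points of a single quotient, and six is best possible.
\end{abstract}

\section*{Introduction}

A contour of a ray category is a commutativity relation that does not follow from shorter ones. It is non-deep if some nilpotent endomorphism does not annihilate it. Such relations cannot in general be normalized by scalars, and so they are the main local obstacle to a multiplicative basis. Bautista, Gabriel, Roiter and Salmer\'on \cite{BGRS} showed that in finite representation type each of them is a dumb-bell, a penny-farthing or a diamond. Bongartz \cite{mild} reached the same conclusion assuming only that the subcategories with at most four points of one quotient are representation-finite. This is the strongest version known to me; see also the survey \cite{survey}.

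Here finiteness is replaced by tameness. Dumb-bells and diamonds are then two instances of the contours with four arrows, which we call squares. We determine all other contours, show that each occurs in a tame ray category, and find the optimal number of points in the hypothesis. In particular, we describe the non-deep contours of all tame and all minimal wild ray categories.

As in \cite{BGRS,mild} we work with cleaving diagrams, and several of ours are enlargements of diagrams in \cite{mild}. We organize the case analysis by the poset of left factors of the contour, which keeps it short. The closest earlier work in tame type that I know is the classification of the tame distributive algebras with two points \cite{Geiss2,DG}. Two of our examples come from the list of Bia{\l}kowski and Skowro\'nski \cite{BS}.

\section{Reminder on ray categories and statement of the results}

We follow \cite[chapter 13]{Buch} and \cite{mild}. A ray category $P$ has zero-morphisms and pairwise non-isomorphic objects, called points. Only finitely many non-zero morphisms start or end in each point. Moreover:
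\begin{itemize}
\item $P(x,x)$ consists of the powers of a nilpotent morphism $\pi(x)$;
\item $P(x,y)$ is generated by one morphism $\pi(x,y)$ under $P(x,x)$ or under $P(y,y)$;
\item $\lambda\mu\kappa=\lambda\nu\kappa\neq0$ implies $\mu=\nu$.
\end{itemize}
The arrows are the irreducible morphisms. There are no double arrows, and a loop at $x$ equals $\pi(x)$. Paths are written like compositions, and $\vec v$ is the value of a path $v$. We call $P$ tame if its linearization over the algebraically closed field $k$ is not wild. Thus tame includes representation-finite.

Being interlaced is the equivalence relation on paths generated by the pairs $(pv'q,pw'q)$, where $v'$ and $w'$ have the same non-zero value and $p,q$ are not both trivial. A contour $C=\{v,w\}$ from $x$ to $y$ consists of two non-interlaced paths with $\vec v=\vec w\neq0$. It is non-deep if $\pi(y)\vec v\neq 0$ or $\vec v\pi(x)\neq0$. Up to duality $P(x,y)$ is generated under $P(y,y)$, and then non-deep means $\pi(y)\vec v\neq0$.

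In this situation let $X$ be the set of points through which $\vec v$ factors. We call $C$ \emph{tame} if every full subcategory of $P/\pi(y)\vec v$ supported by $x$, $y$ and at most four further points of $X$ is tame. These subcategories are decisive in the sense of \cite{mild}. In the other situation the definition is dual.

\begin{theorem}\label{structure}
Up to duality and the interchange of $v$ and $w$, every tame contour is one of the following.
\begin{enumerate}
\item A \emph{square}: $v$ and $w$ have length $2$.
\item A \emph{penny-farthing}: $v=\alpha_m\cdots\alpha_1$ is a cycle without repeated points and $w=\rho^n$ for a loop $\rho$, where $m=2$ or $n=2$.
\item A \emph{long dumb-bell}: $v=\mu\sigma_1\sigma_2$ and $w=\rho\mu$, where $\rho$ is a loop. It has three points.
\item A \emph{long diamond}: $v=\beta_1\beta_2\beta_3$ and $w=\alpha\gamma$. It has five points, and there are morphisms $\lambda,\kappa$ with $\pi(y)=\alpha\lambda$, $\pi(x)=\kappa\gamma$ and $\lambda\alpha=\gamma\kappa$.
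\item A \emph{spiral}: $v=\alpha\gamma$, and $w=\mu\nu\mu$ or $w=\mu\nu\mu\nu$, where $\pi(y)=\mu\nu$. It has three points.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $P$ be tame or minimal wild. Then one path of any non-deep contour has length $2$. The other has length at most $4$, unless the contour is a penny-farthing.
\end{corollary}

Indeed, the proper quotient $P/\pi(y)\vec v$ is tame in both cases. Our second result shows that Theorem \ref{structure} is sharp.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item The penny-farthings for all $m,n\geq2$ with $\min\{m,n\}=2$, the long dumb-bell, the long diamond and both spirals occur as non-deep contours of tame ray categories.
\item Theorem \ref{structure} becomes false if only the decisive subcategories with at most five points are required to be tame.
\end{enumerate}
\end{theorem}

We now describe our diagrams. Let $L_y$ be the set of non-zero morphisms ending in $y$, ordered by $f\leq g$ iff $f=g\xi$ for some $\xi$. Dually, $R_x$ consists of the non-zero morphisms starting in $x$, with $f\leq g$ iff $f=\xi g$. We write $f\parallel g$ if $f$ and $g$ are incomparable.

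A diagram is a functor $F$ from a finite poset $D$ to $P$ that sends no relation $s\leq t$ to zero. It is cleaving if the following condition and its dual hold: for each $t$, the map $s\mapsto F(s\leq t)$ is an order embedding of $\{s\mid s\leq t\}$ into $L_{Ft}$. By cancellation it suffices to check this for maximal $t$, and the dual condition for minimal $t$. Hence the following constructions give cleaving diagrams.
\begin{itemize}
\item \emph{Subposets.} Take a finite subposet of $L_y$, and send $s\leq t$ to the morphism $\xi$ with $s=t\xi$. The diagram remains cleaving in every quotient where all these $\xi$ survive. Dually one uses $R_x$, with the order reversed.
\item \emph{Attaching.} Let $t$ be maximal in a cleaving diagram. Put below $t$ a finite set of elements of $L_{Ft}$ that are incomparable with all $F(s<t)$. Dually one attaches at a minimal element.
\item \emph{Gluing.} Let $f:x\to y$ be non-zero, and let $I$ be a set of factorizations $f=h\bar h$ containing the two trivial ones. Enlarge $\{h\}\subset L_y$ and $\{\bar h\}\subset R_x$ by elements incomparable with $f$, and glue the two diagrams along $I$. We require that no path leads from a new element of $L_y$ to a new element of $R_x$. Then every principal up-set or down-set lies in one of the two parts.
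\end{itemize}

A category containing a wild cleaving diagram is wild \cite{Pena1}. We need three kinds of wild posets.
\begin{itemize}
\item[(W1)] The Hasse quiver is connected, has no parallel paths, and properly contains an extended Dynkin diagram. Examples are the stars with arm lengths $(1,3,4)$ and $(2,2,3)$.
\item[(W2)] A commutative square with arms of lengths $2$ and $3$ at its two middle points.
\item[(W3)] A commutative square with an arm of length $1$ at each of its four points.
\end{itemize}
The first kind is wild hereditary. The other two are wild by \cite{Pena2}, because the Tits form takes the value $-1$ on a positive vector. For (W2) put $4$ at the source and the sink of the square, $6$ at the middle points, and $4,2$ and $4,2,1$ along the arms. For (W3) put $2$ at the source of the square, $1$ on its arm, $4$ at the other points of the square, and $2$ on their arms.

\section{The proof of the structure theorem}

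\subsection{The subdivision into cases}

Let $C$ be a tame contour such that $P(x,y)$ is generated under $P(y,y)$. Put
\[\omega=\vec v,\quad \rho=\pi(y),\quad \sigma=\pi(x),\quad \pi=\pi(x,y),\quad P'=P/\rho\omega .\]
Let $L'$ be the set of elements of $L=L_y$ that survive in $P'$, and let
\[H=\{h\in L\mid \omega<h<1\}.\]
For $h\in H$ define $\bar h$ by $\omega=h\bar h$. Multiplication by $\rho$ is an order embedding on the elements of $L$ that it does not annihilate.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The paths with value $\omega$ correspond to the maximal chains of $H$. The chains of $v$ and $w$ lie in different connected components.
\item All proper factors of $\rho\omega$ survive in $P'$. In particular $L'$ contains $\omega$, $\rho$, $H$ and $\rho H$.
\item Let $f\in P(x,y)$ with $\rho f\neq0$. Then $\rho f<f$ iff $\pi\sigma=\rho\pi$.
\item Let $f\in P(x,y)$, $i\geq1$ and $\rho^if\neq0$. If $f\leq h$ and $\rho^if\leq h$, then $\rho^if<f$ or $\rho^ih<h$.
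\end{enumerate}
\end{lemma}

Proof: a) The chain of a path consists of its proper non-trivial left factors. If two chains meet, the paths are $p_1q_1$ and $p_2q_2$ with $\vec p_1=\vec p_2$ and $\vec q_1=\vec q_2$. Both are then interlaced with $p_1q_2$. Since any two comparable elements lie on a maximal chain, the claim follows.

b) Otherwise $\rho\omega=\xi\rho\omega\eta$ with $\xi$ or $\eta$ nilpotent, and iteration gives $\rho\omega=0$.

c) If $\rho f=f\sigma^j$, then $\pi\sigma=\rho^l\pi$ for some $l$, and $\rho f=\rho^{jl}f$ forces $l=1$. The converse is clear.

d) Write $f=h\xi$ and $\rho^if=h\eta$, where $h$ starts in $z$. One of $\xi,\eta\in P(x,z)$ arises from the other by multiplication with a positive power of $\sigma$ or $\pi(z)$. By nilpotency $\xi$ cannot arise from $\eta$. Now $\eta=\xi\sigma^j$ gives $\rho^if<f$, and $\eta=\pi(z)^j\xi$ gives $\rho^ih=h\pi(z)^j$. \hfill$\Box$

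\medskip
If the conditions in c) hold, $\omega$ is called bitransit. Then $\rho\omega=\omega\sigma$, and our hypotheses are self-dual. Duality replaces $\rho$ by $\sigma$ and turns $H$ upside down via $h\mapsto\bar h$. By cancellation, $\rho$ and $\omega$ compare in $L$ as $\sigma$ and $\omega$ do in $R_x$, and for $h,h'\in H$ we have
\[\rho<h\iff \bar h\sigma<\omega,\qquad \rho h<\omega\iff\sigma<\bar h,\qquad \rho h<h'\iff \overline{h'}\sigma<\bar h .\]
Note that $\omega$ is bitransit as soon as $\rho h<\omega$ for some $h\in H$.

Every diagram used below lies in $P'$. After shortening its arms if necessary, it involves besides $x,y$ at most four points, all in $X$. So it cannot be wild. The next lemma is applied only under this restriction on the points.

A \emph{crown} $(s,s';t,t')$ consists of elements of $L'$ with $s,s'<t,t'$, $s\parallel s'$ and $t\parallel t'$.

\begin{lemma}\label{crown}
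Let $(s,s';t,t')$ be a crown and $e\in L'$. If $e>s$ and $e\parallel t'$, then $e\leq t$. If $e<t$ and $e\parallel s'$, then $e\geq s$.
\end{lemma}

Proof: Otherwise the five elements form a poset of kind (W1), consisting of $\tilde A_3$ and one more point. \hfill$\Box$

\medskip
From now on $C$ is not a square. Both paths have length at least $2$, so we may assume that there are elements $a>a'$ on the chain of $v$ and $b$ on the chain of $w$.

If $\rho\leq\omega$, the subposet $\{\rho a',\rho a,\rho b,\rho,\omega,a',b\}$ properly contains $\tilde D_4$ or $\tilde D_5$ and is wild. So two cases remain: $\rho\parallel\omega$ and $\rho>\omega$.

\subsection{Long diamonds}

\begin{lemma}\label{triple}
Suppose $\rho\parallel\omega$. Let $a>a'$ and $b$ be any elements of $H$ such that $a$ and $b$ lie in different components. Then
\[\rho<b,\qquad \rho b<\omega,\qquad \rho\parallel a,\qquad \rho a'\parallel\omega,\qquad \rho a'\parallel a .\]
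\end{lemma}

Proof: Call $\rho,\rho a,\rho a',\rho b$ the lower elements and $a,a',b,\omega$ the upper ones. No lower element is greater than or equal to an upper one, because $\rho\not\geq\omega$. The assertion is self-dual.

\emph{Step 1: $\rho$ is not below both $a$ and $b$.} Otherwise Lemma \ref{crown} for the crown $(\rho,\omega;a,b)$ gives $\rho a<\omega$ and $\rho b<\omega$. Then the crown $(\rho a,\rho b;\rho,\omega)$ and the element $\rho a'$ contradict the same lemma.

\emph{Step 2: the assertion holds if $\rho$ is below $a$ or $b$.} Write $\{a,b\}=\{t,o\}$ with $\rho<t$ and $\rho\parallel o$. We first claim:
\[\text{every lower element } s<o \text{ satisfies } s<\omega. \tag{$*$}\]
If not, $(s,\omega;t,o)$ is a crown. One of $\rho a,\rho b$ is incomparable with $s$. It is below $t$ but not above $\omega$, contradicting Lemma \ref{crown}.

One of $\rho a',\rho b$ is below $\omega$, since otherwise $\{\rho a',\rho a,\rho b,\rho,t,\omega,1\}$ properly contains $\tilde D_5$ and is wild. So $\omega$ is bitransit. By the dual of step 1, exactly one of $\rho a',\rho b$ is below $\omega$. This leaves four cases.

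If $t=b$ and $\rho b<\omega$, the assertion follows from $(*)$.

Let $t=b$ and $\rho a'<\omega$. Then $\rho b\parallel a$ by $(*)$. Glue along the square $\{\omega,a',b,1\}$, using the new elements $\rho>\rho b$ of $L$ and $\sigma>\overline{a'}\sigma>\bar a\sigma$ of $R_x$. They form arms at $b$ and at $a'$, and we obtain (W2). The case $t=a$, $\rho b<\omega$ is dual to this one.

Finally let $t=a$ and $\rho a'<\omega$. Then $\rho b\parallel\omega$, and $\rho b\parallel b$ by $(*)$. There are four possibilities, and each is wild.
\begin{itemize}
\item If $\rho<a'$ and $\rho a<\omega$, the square $\{\rho a,\rho,\omega,a'\}$ with the arms $\rho a',\rho b,b,a$ is (W3).
\item If $\rho<a'$ and $\rho a\parallel\omega$, the subposet $\{\rho a,\rho b,\rho,a',\omega,a,1\}$ properly contains $\tilde D_5$.
\item The case $\rho\parallel a'$, $\rho a<\omega$ is dual to the preceding one.
\item If $\rho\parallel a'$ and $\rho a\parallel\omega$, then $\rho b\parallel a'$ by the dual of $(*)$. Glue along the chain $\omega<a'<a<1$, using $\rho>\rho b$ in $L$ and $\sigma$ in $R_x$. The resulting tree branches at $a$ and $a'$ and properly contains $\tilde D_5$.
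\end{itemize}

\emph{Step 3: it is impossible that $\rho\parallel a$ and $\rho\parallel b$.} Assume that it happens. If $\rho a'$ or $\rho b$ were below $\omega$, the dual of step 2 would give $\rho<b$. So all lower elements are incomparable with $\omega$.

Join $g\in\{a',b\}$ to $h\in\{a,b\}$ if $\rho g<h$. No $h$ is joined twice, by Lemma \ref{crown} for $(\rho a',\rho b;\rho,h)$ and the element $\omega$. No $g$ is joined twice, by the same lemma for $(\rho g,\omega;a,b)$ and the element $\rho$.

If no pair is joined, the subposet $\{\rho a',\rho a,\rho b,\rho,1,a,b\}$ properly contains $\tilde D_5$ and is wild. If two pairs are joined, $\{\rho a',\rho b,\rho,a,b,\omega\}$ is of type $\tilde A_5$. The morphisms into its maximal element $\rho$ are $a'$ and $b$. So we can attach the morphism $\rho$ there, and the result is wild.

Let exactly one pair $(g,h)$ be joined, and let $g',h'$ be the two remaining elements. Then $\rho$ and $\rho g'$ are incomparable with all upper elements. If $\omega$ is bitransit, take the zigzag
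\[\rho g'<\rho>\rho g<h>\omega<h' .\]
Attach the chain $\rho g'<\rho$ at the maximal element $\rho$, and attach $\sigma$ at the minimal element $\omega$. The resulting tree properly contains a diagram $\tilde D_n$.

If $\omega$ is not bitransit, then $\rho\omega\parallel\omega$. Also $\rho\omega\parallel h'$, since otherwise Lemma \ref{basic} d) gives $\rho h'<h'$ and so a second pair. Hence $\{\rho\omega,\rho g,\rho,h,\omega,h'\}$ is a star with centre $\rho g$ and arms $(1,1,3)$. It does not contain $1$, so it is cleaving in $P'$ by Lemma \ref{basic} b).

For $g=b$, attach $\rho a'<\rho a<\rho$ at $\rho$. This gives the arms $(1,4,3)$. For $g=a'$, add $\rho a$ to the subposet and attach $\rho b<\rho$ at $\rho$. This gives the arms $(1,4,3)$ if $\rho a\parallel h$, and $(2,3,3)$ if $\rho a<h$. All these stars are wild. \hfill$\Box$

\begin{proposition}\label{PD}
If $\rho\parallel\omega$, then $C$ is a long diamond.
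\end{proposition}

Proof: If the chain of $w$ contained $b>b'$, Lemma \ref{triple} would give both $\rho<b$ and $\rho\parallel b$. So $w=\alpha\gamma$ with $\alpha=b$.

Suppose that the chain of $v$ contains $a_1>a_2>a_3$. Apply the lemma to $a_1>a_3$ and $b$. It shows that $\{\rho b,\rho,\omega,b\}$ is a square with the arm $\rho a_1,\rho a_2,\rho a_3$ at $\rho$ and the arm $a_3,a_2,a_1$ at $\omega$. This contains (W2). So $v$ has length $3$, with chain $a>a'$.

The lemma gives $\rho=\alpha\lambda$ and $\rho\alpha=\alpha\gamma\kappa$ for some $\lambda,\kappa$. Cancellation yields $\lambda\alpha=\gamma\kappa$ and $\sigma=\kappa\gamma$.

It remains to see that the points are distinct. Since $\omega\not\leq\rho$, no element of $H\cup\{\omega\}$ is a left multiple of $\rho$. So none of them starts in $y$, and no element of $H$ starts in $x$. Suppose that two of $a,a',b$ start in the same point $z$. Then $P(z,y)$ cannot be generated under $P(y,y)$, so it is generated under $P(z,z)$. The two elements are therefore comparable, hence equal to $a,a'$, and $\rho a<a$. This contradicts $\rho a'\parallel a$. \hfill$\Box$

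\subsection{Reductions in the remaining case}

For the rest of this section we have $\rho>\omega$. Thus $\rho\in H$ and $\omega=\rho\omega'$ with $\omega'\neq1$. Let $M$ be the set of all $g\in L\setminus\{1\}$ that start in a point of $X$ and satisfy $\rho g\in L'$. It contains $H$ and $\omega'$.

\begin{lemma}\label{width}
If $f\parallel g$ in $M$, then at most one element of $M$ is incomparable with both. If $\rho$ is not an arrow, there is no such element.
\end{lemma}

Proof: Given one such element $e$, the subposet $\{\rho e,\rho f,\rho g,\rho,1\}$ is of type $\tilde D_4$. A second such element $e'$ lets us add $\rho e'$. If $\rho$ is not an arrow, we can add an element between $\rho$ and $1$. Both enlargements are wild. \hfill$\Box$

\medskip
Since $H$ contains $a>a'$, it has exactly two components. Let $K$ be the one containing $\rho$, and $A$ the other. One path of $C$ runs through each.

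\begin{lemma}\label{bitransit}
The morphism $\omega$ is bitransit.
\end{lemma}

Proof: Suppose not. Then $x\neq y$ and $\omega=\rho^e\pi$ with $e\geq1$. The elements $\pi,\rho\pi,\dots,\rho^{e-1}\pi=\omega'$ lie in $M$, and consecutive ones are incomparable. Also $\omega'\parallel\omega$, so $\omega'$ is not greater than or equal to any element of $H$.

If $\omega'\leq h$ for some $h\in H$, Lemma \ref{basic} d) gives $\rho h<h$, and we have $\rho h>\omega$. So $h$ is a non-minimal element of $K$. Therefore $\omega'$ is incomparable with all of $A$ and with any minimal element $c$ of $K$. By Lemma \ref{width}, $A$ consists of one arrow $\alpha$, and $c$ is the only element of $M$ incomparable with both $\alpha$ and $\omega'$. In particular $c$ is the least element of $K$.

Let $e=1$. Then $\rho\parallel\omega'$, whence $\rho=c$. As $\rho\omega'$ is covered by $\rho$, the morphism $\omega'$ is an arrow. Any other element of $K$ would lie between $\omega'$ and $1$. So $K=\{\rho\}$ and $C$ is a square, a contradiction.

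Let $e\geq2$, and put $f=\rho^{e-2}\pi$. If $f\parallel\alpha$, then $f=c$. Otherwise $f\leq\alpha$, and Lemma \ref{basic} d) gives $\omega<f$ or $\omega\leq\rho^2\alpha<\alpha$. Both force $f=\alpha$. So in any case $f$ is minimal in $H$. Hence $\sigma$ is a loop, $\omega=f\sigma$ and $\pi\sigma=\rho^2\pi$.

If $f=c$, then $f\leq\rho$, so $e\geq3$. The element $g=\rho^{e-3}\pi$ satisfies $g\sigma=\omega'$. Thus $g$ and $\omega'$ are both incomparable with $c$ and $\alpha$, contradicting Lemma \ref{width}.

If $f=\alpha$, then $\alpha=\pi$ and $e=2$. The elements $\alpha,\rho\alpha,\rho^2$ of $M$ are pairwise incomparable, so $\{\rho\alpha,\rho^2\alpha,\rho^3,\rho,1\}$ is of type $\tilde D_4$. The morphisms leaving its minimal element $\rho\alpha$ are $\alpha$ and $\rho\alpha$. In $R_x$ both are incomparable with the loop $\sigma$, because $\pi\sigma=\rho^2\pi$. Attaching $\sigma$ gives a wild diagram. \hfill$\Box$

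\medskip
So $\omega=\rho\omega'=\omega'\sigma$ and $\omega'\in H$. The two cases $\omega'\in A$ and $\omega'\in K$ are self-dual. In the first one duality interchanges $A$ and $K$.

\subsection{Long dumb-bells}

\begin{proposition}\label{PDB}
If $\omega'\in A$, then $C$ is a long dumb-bell or its dual.
\end{proposition}

Proof: Put $\mu=\omega'$. We first show that $\rho g\parallel\mu$ for all $g\in K$. Otherwise $(\rho g,\omega;\rho,\mu)$ is a crown. By Lemma \ref{crown}, $\rho$ is the greatest element of $K$ and $\mu$ is the greatest element of $A$. Then $\mu$ is an arrow, so $K=\{\rho\}$. If $h<\mu$ in $A$, the element $\rho h$ contradicts Lemma \ref{crown}. So $A=\{\mu\}$ and $C$ is a square, which was excluded.

Next we show that $\mu$ is an arrow. Suppose $\mu=c\varphi$ with $c,\varphi\neq1$. Then $c\in A$ and $\rho c\in K$. The elements $\rho,\rho c,\rho^2,\rho^2c$ of $L'$ are incomparable with $\mu$ by the first paragraph. Dually, so are $\sigma,\varphi\sigma,\sigma^2$ in $R_x$. Glue along the two trivial factorizations of $\mu$. We get a tree that branches at $\rho$ and $\sigma$ and properly contains $\tilde D_7$, a contradiction.

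Now glue along a chain $\omega<\dots<\mu<1$. As new elements use the $\rho g$ with $g\in K$ in $L$, and the $\bar h\sigma$ with $h\in A$ in $R_x$. The former are comparable with no element of the chain except $1$. The latter are incomparable with $\omega=\mu\sigma$, because $\mu=\bar\rho$, and they are attached at the point $\mu$ of the chain.

If $A$ contains two incomparable elements, the point $\mu$ has four neighbours. Together with $\rho^2$ this is wild. So $A$ is a chain with greatest element $\mu$. Dually $K$ is a chain with least element $\rho$.

The whole diagram is then a star with centre $\mu$ and arms $(|A|,|A|,|K|+1)$. Up to duality $|A|\geq2$. As the star is not wild, $|A|=2$ and $|K|=1$. So the paths are $\mu\sigma_1\sigma_2$ and $\rho\mu$.

Since $\mu$ and $\mu\sigma_1$ are not powers of $\rho$, they do not start in $y$. Since $\sigma=\sigma_1\sigma_2$ is not a loop, $\sigma_1$ does not start in $x$. So there are three points. \hfill$\Box$

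\subsection{Penny-farthings and spirals}

Now let $\omega'\in K$. We choose the notation so that $v$ runs through $A$ and $w$ through $K$.

\begin{lemma}\label{long}
If $\omega=\rho^2f$ with $f\neq1$, then $\rho$ is a loop and $v$ has length $2$.
\end{lemma}

Proof: We have $f>\rho f=\omega'$, so $f\in K$. For $h\in A$ the element $\rho h$ is therefore incomparable with $\rho f=\omega'$ and with $\rho\omega'=\omega$. The dual statement holds for $\bar h\sigma$. Glue along $\omega<\omega'<\rho<1$, using $\rho h$ and $\bar h\sigma$. We obtain $\tilde D_5$, branching at $\rho$ and $\omega'$. An element between $\rho$ and $1$, or an element $\rho h'$ with $h'<h$ in $A$, would prolong one of its arms. \hfill$\Box$

\begin{proposition}\label{PS}
If $\rho$ is not an arrow, then $C$ is a spiral.
\end{proposition}

Proof: By Lemma \ref{width}, $A$ and $K$ are chains. So $w$ is the only path through $K$, and $w=pw'=w'p'$, where $p,w',p'$ are paths with values $\rho,\omega',\sigma$. Let $r\geq2$ be the common length of $p$ and $p'$. Then $K$ has $r-1$ elements above $\rho$ and $r-1$ elements below $\omega'$.

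We have $\rho h\parallel\omega$ for $h\in A$. Moreover $\rho h\parallel h'$ for all $h,h'\in A$. Otherwise $(\rho h,\omega;\rho,h')$ is a crown, and an element of $K$ above $\rho$ contradicts Lemma \ref{crown}.

Consider the subposet consisting of $\omega<\rho$ and four arms. At $\rho$ we take $\rho A$ and the elements of $K$ above $\rho$. At $\omega$ we take $A$ and the elements $\rho g$ with $g<\omega'$ in $K$. This is a tree containing $\tilde D_5$, and its arms have lengths $|A|,r-1,|A|,r-1$. Hence $|A|=1$ and $r=2$.

Write $v=\alpha\gamma$ and $p=\mu\nu$. From $pw'=w'p'$ we get $w=\mu\nu\mu\nu\cdots$. By Lemma \ref{long} its length is $3$ or $4$. The different arrows $\alpha$ and $\mu$ start in different points, and neither is a loop. So there are three points. \hfill$\Box$

\begin{proposition}\label{PPF}
If $\rho$ is an arrow, then $C$ is a penny-farthing.
\end{proposition}

Proof: Fix $h\in A$. Suppose that some $g\in K$ is incomparable with $\rho$. Apply Lemma \ref{width} to the pairs $\rho,h$ and $g,h$. It shows that all other elements of $K$ are comparable with both $\rho$ and $g$. As $\rho$ is maximal, they lie below both.

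Such an element exists because $K$ is connected. It has the form $\rho c$ with $\omega'<c<1$. So $\omega'$ is not maximal in $K$, and therefore $\omega'<\rho$ and $\omega'<g$. It follows that $\rho^2$ and $\rho g$ lie in $K$, and $(\rho^2,\rho g;\rho,g)$ is a crown. The morphisms into its maximal element $\rho$ are $\rho$ and $g$. Attaching $h$ there gives a wild diagram.

Hence every element of $K$ has the form $\rho c$. Here $c>\omega'$, so $c=1$ or $c\in K$. By induction $K$ consists of powers of $\rho$. Thus $x=y$ and $w=\rho^n$. If $n\geq3$, then $v$ has length $2$ by Lemma \ref{long}.

No element of $A$ is below $\rho$, so none starts in $y$. Suppose that $h>h'$ in $A$ start in the same point $z$. Then $P(z,y)$ is generated under $P(z,z)$, so $\rho h$ and $h'$ are comparable. Since $h'\not\leq\rho$, we have $\rho h<h'$. The crown $(\rho h,\omega;\rho,h')$ and the element $h$ contradict Lemma \ref{crown}. So $v$ has no repeated points. \hfill$\Box$

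\medskip
Propositions \ref{PD} to \ref{PPF} prove Theorem \ref{structure}.

\section{The proof of the sharpness theorem}

\subsection{The examples}

The penny-farthings with $n=2$ already occur in representation-finite ray categories \cite{BGRS,mild}. Each of our other examples is given by a quiver, by commutativity relations and by a morphism $u:x\to y$. All morphisms that are not factors of $u$ are set equal to zero.

\begin{itemize}
\item $F_n$, $n\geq3$. The arrows are $\gamma:y\to z$, $\alpha:z\to y$ and loops $\rho$ at $y$ and $\tau$ at $z$. The relations are $\alpha\gamma=\rho^n$, $\rho\alpha=\alpha\tau$ and $\gamma\rho=\tau\gamma$. We take $x=y$ and $u=\rho^{n+1}$.
\item $S_3$. The arrows are $\mu:x\to y$, $\nu:y\to x$, $\gamma:x\to z$ and $\alpha:z\to y$. The relation is $\alpha\gamma=\mu\nu\mu$, and $u=(\mu\nu)^2\mu$.
\item $S_4$. The arrows are $\mu:t\to y$, $\nu:y\to t$, $\gamma:y\to z$ and $\alpha:z\to y$. The relation is $\alpha\gamma=(\mu\nu)^2$. We take $x=y$ and $u=(\mu\nu)^3$.
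\item $G_m$, $m\geq3$. The arrows are $\gamma:x\to z$, $\alpha:z\to y$, $\lambda:y\to z$, $\kappa:z\to x$ and those of a path $\beta_1\cdots\beta_m$ from $x$ to $y$ through new points. The relations are $\beta_1\cdots\beta_m=\alpha\gamma$ and $\lambda\alpha=\gamma\kappa$, and $u=\alpha\lambda\alpha\gamma$.
\item $E$. The arrows are $\sigma_2:x\to z$, $\sigma_1:z\to x$, $\mu:x\to y$ and a loop $\rho$ at $y$. The relation is $\mu\sigma_1\sigma_2=\rho\mu$, and $u=\rho^2\mu$.
\end{itemize}

In each case there is a grading with at most one non-zero morphism of each degree between two points. This gives the cancellation law. The other axioms of a ray category are read off from the at most four words representing $u$. The first relation listed is a contour with value $\omega$, and $\pi(y)\omega=u\neq0$.

The projective module at $x$ is injective with socle spanned by $u$. So every other indecomposable is annihilated by $u$, and it suffices to prove tameness modulo $u$. We mark these quotients by a dash.

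In $S_3$ we have $\gamma\nu\alpha=0=\nu(\mu\nu)^3$. In $S_4$ we have $\gamma\alpha=0$, $\gamma\mu\nu\mu=0$ and $\nu\mu\nu\alpha=0$. So their linearizations are quotients of the algebras $A_{12}$ and $A_{14}$ of \cite{BS}, whose presentations are reproduced in \cite[section 3]{AHMW}. These are weakly symmetric algebras of tubular type, and hence tame.

For $F_n'$ consider the family of algebras, with parameter $c\in k$, defined by
\[\alpha\gamma=c\rho^n,\quad \rho\alpha=c\alpha\tau,\quad \gamma\rho=c\tau\gamma,\quad \tau^2=\gamma\alpha=\alpha\tau\gamma=\rho^{n+1}=0 .\]
All members have the basis $1_y,\rho,\dots,\rho^n,1_z,\tau,\alpha,\alpha\tau,\gamma,\tau\gamma$. For $c\neq0$ rescaling $\alpha$ and $\tau$ gives the linearization of $F'_n$. For $c=0$ we get a string algebra, which is tame \cite{BR}. An algebra with a tame degeneration is tame \cite{Geissdeg}, so $F_n$ is tame. Algebras of this shape are familiar from \cite{Erdmann,Geiss2}.

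\subsection{A criterion}

For $G_3'$ and $E'$ we use the Galois coverings with group $\mathbb Z$ written down below. Their quivers can be drawn in the plane so that all points lie on the unbounded face and each bounded face is a commutativity relation between non-zero paths. Hence all connected convex subcategories are simply connected, that is, the coverings are strongly simply connected.

Let $q$ be the Tits form and $(-,-)$ its bilinear form. Let $e_p$ be the unit vector at a point $p$. Recall that the Tits form of a critical algebra is non-negative, and that its radical is generated by a vector with positive coordinates.

\begin{lemma}\label{criterion}
Let $T$ be a strongly simply connected Galois covering of a finite dimensional algebra. Suppose that each critical convex subcategory of $T$ has type $\tilde E_7$, and that its positive radical vector $\delta$ satisfies $(\delta,e_p)\geq0$ for all points $p$ of $T$. Then the algebra is tame.
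\end{lemma}

Proof: By \cite{Sk}, the algebra is of polynomial growth if no convex subcategory of $T$ is pg-critical or hypercritical. A pg-critical algebra has a critical convex subcategory of type $\tilde A$ or $\tilde D$ \cite{NS}, so there is none in $T$.

Let $B$ be a hypercritical convex subcategory. It contains a critical convex subcategory \cite{crit}, with vector $\delta$, say. The Tits form of $B$ is not weakly non-negative, but all its proper restrictions are \cite{Pena3}. So its minimum on the non-negative part of the unit sphere is negative, and it is attained at a vector $d$ that is positive on $B$. By the Lagrange rule $(d,e_p)<0$ for all $p\in B$. Hence $(\delta,d)<0$, contrary to the hypothesis. \hfill$\Box$

\medskip
In the next two subsections $B$ is a critical convex subcategory and $d$ is its positive radical vector, extended by zero. We denote a coordinate of $d$ by the name of its point. The equation $(d,e_p)=0$ for $p\in B$ is called the equation at $p$.

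In each case we exhibit a vector $\delta\geq0$ with $q(\delta)=0$, and we show that $B$ contains the support of a translate of $\delta$. Then $B$ equals this support. It has eight points and its radical vector has a coordinate $3$, so its type is $\tilde E_7$.

\subsection{The long diamond}

The covering of $G_3'$ has the arrows
\[x_i\to z_i\to y_i,\qquad x_i\to s_i\to t_i\to y_i,\qquad y_i\to z_{i+1},\qquad z_i\to x_{i+1}.\]
There is one minimal relation for each of the pairs $(x_i,y_i)$, $(z_i,z_{i+1})$, $(y_i,x_{i+2})$ and $(x_i,y_{i+1})$.

Let $\delta$ have the values $1,2,3,2,2,3,2,1$ at $s_0,t_0,y_0,z_0,z_1,x_1,s_1,t_1$. Then $(\delta,e_p)=0$ on the support. At the neighbours $x_0,y_1,y_{-1},x_2$ the values are $0,0,1,1$. At all other points they are clearly non-negative.

For all $i$ we have $2s_i\leq x_i+t_i$ and $2t_i\leq s_i+y_i$. Therefore $3s_i\leq2x_i+y_i$ and $3t_i\leq x_i+2y_i$. Put $m_i=y_i+x_{i+1}$ and $n_i=z_i+z_{i+1}$. The equations at $y_i$, $x_{i+1}$ and $z_i$ give
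\begin{align}
4y_i+2x_i+3x_{i-1}+3x_{i+2}&\leq3n_i &&\text{if } y_i>0,\label{e1}\\
4x_{i+1}+2y_{i+1}+3y_{i+2}+3y_{i-1}&\leq3n_i &&\text{if } x_{i+1}>0,\label{e2}\\
m_{i-1}+m_i&=n_{i-1}+n_i &&\text{if } z_i>0.\label{e3}
\end{align}
Some $z_i$ is positive, since otherwise these inequalities force $d=0$. By (\ref{e3}) there is an index with $m_i\geq n_i>0$, and we may assume $i=0$. By (\ref{e1}) and (\ref{e2}), both $y_0$ and $x_1$ are then positive. Adding the two inequalities gives
\begin{equation}\label{e4}
4m_0+2m_{-1}+2m_1+y_{-1}+x_2\leq6n_0 .
\end{equation}

Suppose $z_1=0$. Then $z_0=n_0$, and (\ref{e3}) gives $m_{-1}+m_0\geq2n_0$. Together with (\ref{e4}) this forces $m_0=m_{-1}=n_{-1}=n_0$ and $y_{-1}=0$. So $x_0=n_{-1}>0$, contradicting (\ref{e2}). The case $z_0=0$ is symmetric.

Thus $z_0,z_1>0$, and (\ref{e3}) gives $m_{-1}+2m_0+m_1\geq3n_0$. So equality holds in (\ref{e4}) and in all estimates used for it. In particular $3t_0=x_0+2y_0>0$ and $2s_0=x_0+t_0>0$. Likewise $s_1,t_1>0$. Hence $B$ contains the support of $\delta$, and $G_3$ is tame by Lemma \ref{criterion}.

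\subsection{The long dumb-bell}

The covering of $E'$ is a ladder. It has an upper line $x_i\to z_i\to x_{i+1}$, a lower line $y_i\to y_{i+1}$, and rungs $x_i\to y_i$. There is one minimal relation for each of the pairs $(x_i,y_{i+1})$, $(x_i,y_{i+2})$, $(z_i,z_{i+2})$ and $(y_i,y_{i+3})$. The equations at $x_i$, $z_i$ and $y_i$ are
\begin{align*}
2x_i+y_{i+1}+y_{i+2}&=z_{i-1}+z_i+y_i,\\
2z_i+z_{i-2}+z_{i+2}&=x_i+x_{i+1},\\
2y_i+x_{i-1}+x_{i-2}+y_{i-3}+y_{i+3}&=y_{i-1}+y_{i+1}+x_i .
\end{align*}
Let $\delta$ have the values $1,2,3,2,1$ at $x_0,z_0,x_1,z_1,x_2$ and $1,2,2$ at $y_{-1},y_0,y_1$. Then $(\delta,e_p)=0$ on the support. At the neighbours $z_{-1},z_2,y_{-2},x_{-1},y_2$ the values are $1,1,1,3,2$, and elsewhere they are non-negative.

The subcategory $B$ meets each line in a non-empty interval. We may assume that $y_1$ is its last point on the lower line. As $B$ is connected and convex, it contains $x_1$.

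If $x_{-1}\in B$, then $B$ contains $x_{-1},z_{-1},x_0,z_0,x_1,y_{-1},y_0,y_1$. The sum of the equations at these points gives $2x_{-1}+2y_1\leq0$. So $x_{-1}\notin B$. Also $z_0\in B$, since otherwise the quiver of $B$ is of type $A$.

Restrict a sincere indecomposable $B$-module to the tail $x_1\to z_1\to\cdots$. Summands vanishing at $x_1$ would split off from the whole module. So the relation between $z_1$ and $z_3$ shows $z_3\notin B$. The same argument on the lower line gives $y_{-3}\notin B$, and also $y_{-2}\notin B$ if $x_0\notin B$.

Suppose $z_2\in B$. We have $2x_3\leq z_2$, so the equation at $z_2$ gives $x_2\geq z_0+\frac32z_2$. The equations at $x_2$ and $z_1$ then give
\[x_1\geq3x_2-2z_2\geq3z_0+\tfrac52z_2 .\]
But $x_1\leq2z_0+z_2$ by the equation at $z_0$. So $z_2\notin B$.

If $x_0\notin B$, then $B$ lies in a quiver of Dynkin type $E_7$. So $x_0\in B$, and the equations at $x_0,z_0,x_1,y_0,y_1$ yield
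\begin{align*}
x_1&=x_0+z_1-z_{-1}-y_{-2},\\
y_0&=2x_0-2z_{-1}-y_{-2},\\
2y_{-1}&=4x_0-5z_{-1}-z_1-y_{-2}.
\end{align*}
If $z_{-1}>0$, we have in addition $x_0=2z_{-1}+z_1$.

Suppose $y_{-1}=0$. Then $y_{-2}=0$ and $4x_0=5z_{-1}+z_1$, which forces $z_{-1}=0$. Hence $z_1=4x_0$ and $x_1=5x_0$. The equation at $z_1$ gives $x_2=3x_0$, contradicting the equation $2x_2=z_1$ at $x_2$.

So $y_{-1}>0$, and the equation $2y_{-1}=y_{-2}+y_0$ gives $2x_0=3z_{-1}+z_1+y_{-2}$. If $z_{-1}>0$, we obtain $y_{-2}=z_{-1}+z_1=y_0=y_{-1}$. This contradicts the equation $2y_{-2}+y_1=y_{-1}$ at $y_{-2}$. Thus $z_{-1}=0$. Then $z_1=y_0>0$ and $x_2=2z_1-x_1=x_0>0$.

Hence $B$ contains the support of $\delta$, and $E$ is tame by Lemma \ref{criterion}. This completes the proof of part a) of Theorem \ref{sharp}.

\subsection{Five points do not suffice}

The non-deep contour of $G_4$ has paths of lengths $4$ and $2$ and six different points. So it is not on the list of Theorem \ref{structure}.

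Consider a full subcategory of $G'_4$ with five points, including $x$ and $y$. If it contains $z$, it is isomorphic to $G_3'$ and hence tame. Otherwise it consists of the path $\beta=\beta_1\cdots\beta_4$ and loops $\sigma$ at $x$ and $\rho$ at $y$, with the relations $\sigma^2=\rho^2=\rho\beta=\beta\sigma=0$. This is a string algebra, and so it is tame too. Every smaller decisive subcategory lies in one of these. This proves part b).

\subsection{Concluding remarks}

Theorem \ref{structure} does not subdivide the squares. In tame type they need not have the extra structure of a dumb-bell or a diamond. For instance, a commutative square with a loop of square zero at its sink is a clannish algebra, hence tame \cite{CB}, and its contour is non-deep. For the finer description of the mild squares one still needs \cite{mild}.

The theorem describes the two paths, but not all the relations of the full subcategory that they support. I have not classified these subcategories, which would include the tame ray categories supported by a non-deep square.

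\end{document}
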